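\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Global Convergence and Sharp Thresholds for the Scaling Laws of the Dissipative Relativistic Kicked Rotator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling laws reported for the dissipative relativistic kicked rotator at its first period doubling, $K=K_c$, describe orbits that start close to the fixed point. We ask when they govern the whole phase space, and answer with two necessary and sufficient conditions. For dissipation $\psi\ge 4/5$ and every $K\le K_c$, all orbits converge to the two trivial fixed points if and only if $\xi^2(1+\rho^2K^2/\psi^2)<1$, where $\rho$ is the relativistic parameter and $\xi$ the velocity coupling. In the Newtonian case at $K=K_c$, they do so if and only if $\psi>\psi_*\approx0.495$. This threshold is the birth of a symmetric period-four orbit, which no local expansion detects. Under either condition at $K_c$, the distance to the stationary state obeys $n\,d(n)^2\simeq\mathcal C^2Y/(e^Y-1)$ for almost every initial condition on the cylinder, with an explicit amplitude $\mathcal C$ and $Y\propto n(K_c-K)$. The same law holds for all moments of any ensemble with a bounded, compactly supported density. The proofs are analytical and use no computer assistance.
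\end{abstract}

\end{frontmatter}

\section{Introduction}

A dynamical system close to a bifurcation recovers slowly from perturbations. The relaxation time diverges, and at the threshold exponential decay is replaced by a power law \cite{kuznetsov}. As in the theory of phase transitions, this slowing down is described by critical exponents. At a period doubling, the distance $d(n)$ to the stationary state has a plateau of height $d_0^{\alpha}$, which ends at $n_x\propto d_0^{z}$ and is followed by a decay $n^{\beta}$. At a distance $\mu$ below the threshold the relaxation time scales as $\mu^{\delta}$. The values $\alpha=1$, $\beta=-1/2$, $z=-2$ and $\delta=-1$ were obtained for one-dimensional maps in \cite{teixeira}.

The kicked rotator is a natural test of these laws in two dimensions. For its dissipative relativistic version \cite{oliveira}, the same exponents were measured by Rando, Leonel and Oliveira \cite{rando}, and by Borin, Rando, Leonel and Oliveira \cite{borin}, who also derived them from an assumed cubic normal form. Leonel, Ferreira and Oliveira \cite{leonel} then gave a phenomenological centre-manifold derivation for general planar maps. In parallel, Corral, Sardany\'es and Alsed\`a \cite{corral} found the finite-time scaling function $Y/(e^Y-1)$ for one-dimensional maps, and Martin, Tang and Chialvo \cite{martin} extended it to period doublings.

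All of these analyses are local: they concern orbits that are already known to approach the fixed point. For a kicked rotator this is a real restriction, because the map can have a very large number of coexisting attractors \cite{feudel}. A single competing attractor with an open basin is enough to stop the average distance over phase space from decaying. Excluding such attractors up to the bifurcation is a problem of the type ``local stability implies global stability''. For the planar Ricker and delayed logistic maps it was solved with computer assistance \cite{bartha,dudas}. For second-order feedback systems and for the heavy-ball method, short cycles show that the implication can fail \cite{heath,seiler,lessard}. The Newtonian rotator is the heavy-ball method for a cosine potential, which is not convex, so the sharp results for convex potentials \cite{takac} do not apply to it.

In this work, we determine exactly when the fixed point attracts almost the whole phase space in two regimes. The first is strong dissipation with arbitrary relativistic parameter, and it contains the parameters of the scaling analysis in \cite{borin}. The second is the Newtonian map at the bifurcation with arbitrary dissipation, where we find a sharp threshold $\psi_*\approx0.495$. We then prove the scaling law for almost every orbit and for ensemble averages. The exponents and the shape of the scaling function are those of the works above. What is new, to our knowledge, is their global validity and the exact conditions for it. Two of our tools come from control theory: the test of a quadratic Lyapunov function at the vertices of a polytope of matrices \cite{boyd}, and a summation identity in the spirit of the Zames--Falb multipliers \cite{zames}.

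Section~\ref{sec2} presents the mapping and Section~\ref{sec3} states the results. The proofs are in Section~\ref{sec4}, and Section~\ref{sec5} discusses what remains open.

\section{The model and the mapping}
\label{sec2}

The dynamics on the cylinder is given by \cite{oliveira,borin}
\begin{equation}
\theta_{n+1}=\theta_n+v(I_n)\ \ \mathrm{mod}\ 2\pi,\qquad
I_{n+1}=(1-\psi)I_n+K\sin\theta_{n+1},\qquad
v(I)=\frac{I}{\sqrt{1+\rho^2I^2}}-\xi I .
\label{map}
\end{equation}
Throughout, $K>0$, $\rho\ge0$, $0\le\xi<1$ and $0<\psi<1$. We write
\[
b=1-\psi,\qquad k=2(1+b),\qquad r=\frac{1-b}{1+b}=\frac{\psi}{2-\psi},
\]
and $f^+=\max\{f,0\}$. The map is a diffeomorphism with constant Jacobian $b$.

\medskip
\noindent\textbf{Fixed points:}
The points $S=(0,0)$ and $P=(\pi,0)$ are always fixed. The Jacobian matrix has trace $1+b+K(1-\xi)$ at $S$, which is therefore a saddle. At $P$ the trace is $1+b-K(1-\xi)$, so $P$ is linearly stable for $K<K_c$, where
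\begin{equation}
K_c=\frac{2(2-\psi)}{1-\xi}.
\end{equation}
At $K_c$ the eigenvalues are $-1$ and $-b$, as required for a period doubling. For $\psi=0.8$ and $\xi=0.4$ we have exactly $K_c=4$.

\medskip
\noindent\textbf{Scaled variables:}
Let $x=\theta-\pi$, $J=kI/K$ and $\kappa=K/K_c$. Then
\begin{equation}
x_{n+1}=x_n+w(J_n),\qquad J_n=bJ_{n-1}-k\sin x_n,
\label{scaled}
\end{equation}
where
\[
w(J)=a(J)J,\qquad a(J)=\kappa\,\frac{\gamma(J)-\xi}{1-\xi},\qquad \gamma(J)=\left(1+\frac{\rho^2K^2J^2}{k^2}\right)^{-1/2}.
\]
The gain $a$ is even, nonincreasing in $|J|$, and at most $\kappa$. We follow $x_n$ on the real line and call the multiples of $2\pi$ \emph{centres}. Equation~\eqref{scaled} is invariant under $x\to x+2\pi$ and under $(x,J)\to(-x,-J)$, and we use both symmetries freely. Every orbit satisfies
\[
\limsup_{n\to\infty}|J_n|\le L:=\frac{k}{1-b}=\frac2r .
\]
A \emph{complete orbit} is one defined for all $n\in\mathbb Z$ with $J_n$ bounded. On it $|J_n|\le L$. The $\omega$-limit sets and the unstable manifold $W^u(S)$ consist of complete orbits.

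\begin{lemma}\label{lem:gap}
Let $a>0$ on $[-L',L']$, where $L'\ge L$. An orbit with $|J_n|\le L'$ that stays in the closed interval between two adjacent centres converges to $P$ or $S$. An orbit on $W^u(S)\setminus\{S\}$ moves monotonically away from $S$ for as long as it stays in such an interval.
\end{lemma}

\begin{proof}
Put $y_n=x_n-\pi\in[-\pi,\pi]$, so that $J_n=bJ_{n-1}+k\sin y_n$. If $J_n\ne0$ and $y_nJ_n\ge0$ at some time, then $J$ keeps its sign afterwards and $x$ is monotone. This is the case on $W^u(S)$, because $yJ>0$ along the unstable eigenvector. If it never happens, then $|J_n|\le b|J_{n-1}|$ for all $n$. In both cases $x_n$ converges. Hence $w(J_n)\to0$, so $J_n\to0$ and $\sin x_n\to0$.
\end{proof}

\section{Global convergence to the stationary state}
\label{sec3}

As in \cite{borin}, we measure convergence by
\[
d(n)=\sqrt{(\theta_n-\pi)^2+I_n^2},\qquad \theta_n\in[0,2\pi).
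\]
The saddle attracts its own stable manifold, so the strongest global statement one can hope for is the following.
\begin{quote}
\textbf{(G)} Every orbit converges to $P$ or to $S$, and every orbit on $W^u(S)\setminus\{S\}$ converges to $P$.
\end{quote}
Under (G) there are no other periodic orbits and no chaotic sets, and $d(n)\to0$ for all initial conditions outside the curve $W^s(S)$.

We begin with strong dissipation, where the relativistic parameter is unrestricted.

\begin{theorem}\label{thm1}
Let $\psi\ge4/5$ and $0<K\le K_c$. Then \textup{(G)} holds if and only if
\begin{equation}
\xi^2\left(1+\frac{\rho^2K^2}{\psi^2}\right)<1.
\label{cond}
\end{equation}
\end{theorem}

For $\xi=0$ the condition holds for all $\rho$, including the ultra-relativistic regime. For $\psi=0.8$, $\xi=0.4$ and $K=4$ it reads $\rho^2<0.21$, which covers the value $\rho=0.15$ of \cite{borin}.

We next lower the dissipation in the Newtonian map. Define
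\begin{equation}
g(x)=x-2\sin x,\qquad h=-g,\qquad
r_*=\max_{0<t,y\le\pi}\min\left\{\frac{h(t)}{y},\frac{g(y)}{t}\right\},\qquad
\psi_*=\frac{2r_*}{1+r_*}.
\label{rstar}
\end{equation}
At the maximum the two ratios are equal. The equations $h(t)=ry$ and $g(y)=rt$ say that $x_n=y,t,-y,-t,\dots$ is an orbit for $\rho=0$, $K=K_c$. Thus $\psi_*$ is the dissipation at which this symmetric period-four orbit is born.

\begin{theorem}\label{thm2}
Let $\rho=0$ and $K=K_c$. Then \textup{(G)} holds if and only if $\psi>\psi_*$. For every $\psi\le\psi_*$ there is a nonempty open set of initial conditions whose orbits stay away from $P$ and $S$. Moreover, $0.4946<\psi_*<0.4952$.
\end{theorem}

Finally, we turn global convergence into a global scaling law. With $\mu=K_c-K$, set
\begin{equation}
Y=\frac{2(1-\xi)}{\psi}\,\mu n,\qquad
\mathcal F(Y)=\frac{Y}{e^Y-1},\qquad
\mathcal C^2=\frac{3\psi(1-\xi)\,[4+(1-\xi)^2]}{2(2-\psi)\,[(1-\xi)^3+12\rho^2]},
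\label{amp}
\end{equation}
where $\mathcal F(0)=1$.

\begin{theorem}\label{thm3}
Suppose that \textup{(G)} holds at $K=K_c$, as it does under the conditions of Theorem~\ref{thm1} or~\ref{thm2}. Let $n\to\infty$, with $K$ varying on either side of $K_c$ so that $Y$ stays bounded.
\begin{enumerate}
\item[(i)] For every initial condition outside two immersed curves, the stable manifold of $S$ and the strong stable manifold of $P$ at $K_c$,
\begin{equation}
n\,d(n)^2=\mathcal C^2\mathcal F(Y)\left[1+O\!\left(\frac{\ln n}{n}\right)\right].
\label{law}
\end{equation}
The implied constant may depend on the initial condition.
\item[(ii)] For every ensemble of initial conditions with a bounded, compactly supported density, and every $p>0$,
\[
n^{p/2}\langle d(n)^p\rangle=[\mathcal C^2\mathcal F(Y)]^{p/2}+o(1).
\]
\item[(iii)] Property \textup{(G)} persists for all nearby values of $(K,\rho,\psi,\xi)$ with $K\le K_c(\psi,\xi)$.
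\end{enumerate}
\end{theorem}

Setting $Y=0$ gives $d(n)\sim\mathcal Cn^{-1/2}$, that is, $\beta=-1/2$. Writing $Y=2n/\tau$ identifies the relaxation time $\tau=\psi/[(1-\xi)\mu]$, that is, $\delta=-1$. The exponents $\alpha$ and $z$ refer to small $d_0$ and are local by definition. By (iii), the global law also holds for each $\psi>\psi_*$ when $\rho$ is small enough.

\section{Analytical proof of the global scaling behavior}
\label{sec4}

The proofs of Theorems~\ref{thm1} and~\ref{thm2} have three steps. We first trap the orbit around one centre. We then reduce the amplitude of its limit set by examining the past of an extremal point. On the remaining region a Lyapunov argument applies. Decimal constants are rounded values of elementary functions, and we often use
\begin{equation}
\max_{t\ge0}\,(A\sin t-Bt)=\sqrt{A^2-B^2}-B\arccos(B/A),\qquad 0<B<A.
\label{maxf}
\end{equation}

\subsection{Strong dissipation: proof of Theorem~\ref{thm1}}

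Condition~\eqref{cond} is equivalent to $a(L)>0$. If it fails, then $v(I_0)=0$ for some $I_0\in(0,K/\psi]$. Any solution of $\sin\theta_0=\psi I_0/K$ gives a further fixed point, so (G) fails. From now on assume~\eqref{cond}. We have $b\le0.2$, $2<k\le2.4$ and $L\le3$.

\medskip
\noindent\textbf{Trapping:}
Choose $L'\in(L,3.05]$ with $a(L')>0$. Every orbit eventually satisfies $|J_n|\le L'$ for all later times. Then $0<a\le1$, so $x_{n+1}$ lies between $x_n$ and $x_n-k\sin x_n+bJ_{n-1}$, and $|bJ_{n-1}|\le0.61$. On $[0,1.7]$ we have $-1.05\le x-k\sin x\le0$. Hence an orbit that enters the strip $|x|\le1.7$ remains there.

A step has length at most $3.05$ and cannot jump over the strip. By Lemma~\ref{lem:gap}, an orbit that avoids all translates of the strip converges to $S$ and does not lie on $W^u(S)\setminus\{S\}$. It remains to show that the $\omega$-limit set $\Omega$ of an orbit in the strip is $\{P\}$.

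\medskip
\noindent\textbf{Amplitude of the limit set:}
Suppose that $\Omega\ne\{P\}$. Then $X=\max_\Omega|x|$ and $M=\max_\Omega|J|$ are both positive. Put
\[
a_0=a(M),\qquad W=\max_{[0,M]}w,\qquad \omega=W/M .
\]
We first show that
\begin{equation}
\text{either}\quad a_0=\omega,\qquad\text{or}\quad \omega\le\frac23\ \text{ and }\ a_0\ge1-\frac{4}{27\omega^2}.
\label{dich}
\end{equation}
The first case occurs when $w$ is increasing on $[0,M]$. Otherwise, since $w'=\kappa(\gamma^3-\xi)/(1-\xi)$, the maximum is attained at a point $M_1<M$ where $\gamma^3=\xi$. There
\[
a_1:=\frac{a(M_1)}{\kappa}=\frac{\gamma+\gamma^2}{1+\gamma+\gamma^2}\le\frac23,
\qquad\text{so}\qquad \omega=\kappa a_1\frac{M_1}{M}\le\frac{2\kappa}{3}.
\]
The function $1-a/\kappa$ is concave in $J^2$ and vanishes at $0$. Therefore
\[
1-\frac{a_0}{\kappa}\le(1-a_1)\frac{M^2}{M_1^2}=(1-a_1)a_1^2\,\frac{\kappa^2}{\omega^2}\le\frac{4\kappa^2}{27\omega^2}.
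\]
Since $\kappa-4\kappa^3/(27\omega^2)$ decreases for $3\omega/2\le\kappa\le1$, this proves~\eqref{dich}.

Take a complete orbit in $\Omega$ with $J_0=M$. Then $x_0<0$ and $M\le bJ_{-1}+k|x_0|$. If $J_{-1}>0$, we also have $|x_0|\le X-a_0J_{-1}$. In all cases $M\le kX+(b-ka_0)^+M$, so
\begin{equation}
M\le3X,\qquad\text{and}\qquad M\le2.4X\ \text{ if }a_0\ge0.1 .
\label{MX}
\end{equation}
Now take a complete orbit in $\Omega$ with $x_0=X$. Then $J_{-1}\ge0$ and
\[
X-x_{-1}=w(J_{-1})\le J_{-1}=-k\sin x_{-1}+bJ_{-2}.
\]
If $x_{-1}\ge0$, this gives $X\le bM\le0.6X$, which is impossible. So $x_{-1}=-t$ with $0<t\le X$. Using also $w(J_{-2})=x_{-1}-x_{-2}\le X-t$, we obtain
\begin{equation}
X+t\le W,\qquad X+t\le2.4\sin t+0.2J_{-2}^+,\qquad J_{-2}^+\le\min\left\{M,\frac{X-t}{a_0}\right\}.
\label{boot}
\end{equation}
In particular $X\le1.4t+0.2J_{-2}^+$. We apply \eqref{dich}--\eqref{boot} three times.
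\begin{enumerate}
\item From $J_{-2}^+\le M\le3X$ we get $t\ge2X/7$. Hence $\omega\ge3/7$ and $a_0\ge0.19$.
\item Now $J_{-2}^+\le M\le2.4X$, which gives $t\ge13X/35$. Hence $\omega\ge4/7$ and $a_0\ge0.546$.
\item Now $0.2J_{-2}^+\le0.367(X-t)$, which gives $t\ge0.612X$. Hence $\omega\ge0.671$, and \eqref{dich} forces $a_0=\omega>2/3$.
\end{enumerate}
The last bound on $J_{-2}^+$ also gives $0.633X\le2.4\sin t-1.367t\le0.655$, so $X\le1.04$. Thus on $\Omega$ both $a(J)$ and $q(x)=\sin x/x$ lie in $[2/3,1]$.

\medskip
\noindent\textbf{Lyapunov function:}
One step of \eqref{scaled} is the linear map
\[
T(a,q):\quad x'=x+aJ,\qquad J'=bJ-kqx',
\]
with $a=a(J)$ and $q=q(x')$. Consider
\[
Q(x,J)=kx^2+\frac{4k}{3+b}\,xJ+J^2,
\]
which is positive definite because $(3+b)^2-4k=(1-b)^2>0$. Substitution gives
\[
Q(x,J)-Q(x',J')=A_{11}x'^2+2A_{12}x'J+A_{22}J^2,
\]
where
\[
A_{11}=k^2q\left(\frac4{3+b}-q\right),\qquad
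A_{12}=k\left(\frac{2(1-b)}{3+b}-a+bq\right),\qquad
A_{22}=1-b^2-ka\left(\frac4{3+b}-a\right).
\]
Clearly $A_{11}>0$. At the corners of $[2/3,1]^2$,
\[
\frac{(3+b)^2}{k^2}\left(A_{11}A_{22}-A_{12}^2\right)=
\begin{cases}
0, & (a,q)=(1,1),\\[1mm]
\frac19(3-10b-13b^2+4b^3), & (a,q)=(1,\frac23)\text{ or }(\frac23,1),\\[1mm]
\frac4{81}(9-24b-59b^2+10b^3), & (a,q)=(\frac23,\frac23).
\end{cases}
\]
The last two values are positive for $b\le0.2$. So in the norm $\sqrt Q$, the matrix $T(1,1)$ has norm at most $1$ and the other three corner matrices have norm less than $1$. Since $T$ is affine in each argument separately, $T(a,q)$ is a convex combination of the corner matrices. It is therefore a strict contraction unless $a=q=1$.

Take a complete orbit in $\Omega$ on which $Q$ attains its maximum over $\Omega$ at time $0$. Then $Q$ is constant and positive for $n\le0$, so $q(x_n)=1$ and $x_n=0$ for $n\le0$. This forces $J_{-1}=0$ and $Q=0$, a contradiction. Theorem~\ref{thm1} is proved. \qed

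\subsection{The Newtonian map above the threshold}

Let $\rho=0$ and $K=K_c$. Then $J_n=x_{n+1}-x_n$ and
\begin{equation}
x_{n+1}+bx_{n-1}=(1+b)\,g(x_n).
\label{newt}
\end{equation}
On $[0,\pi]$ the maximum of $h$ is $h_0=h(\pi/3)=0.68485\ldots$, and $g$ is increasing on $[\pi/3,\pi]$. The pair $(t,y)=(1.01,2.08)$ in \eqref{rstar} gives $r_*>0.3286$.

In this subsection we assume $r>r_*$ and prove (G). Then $b<0.506$ and $k<3.012$. Since $b/k\le0.506/3.012$, Eq.~\eqref{scaled} gives an inequality that does not involve $b$:
\begin{equation}
J_n>0\quad\Longrightarrow\quad J_n\le0.506\,J_{n-1}^+-3.012\sin x_n .
\label{star}
\end{equation}

\begin{lemma}\label{lem:speed}
The maximum $M$ of $|J|$ over all complete orbits is less than $4$.
\end{lemma}

\begin{proof}
The union of the complete orbits is compact on the cylinder, and $M\le L<6.1$. Suppose that $J_0=M\ge4$, and write $B=0.506$. By \eqref{star}, $J_{-1}\in[1.95,M]$. Apply \eqref{star} twice and use $|\sin x_0+B\sin x_{-1}|\le|1+Be^{iJ_{-1}}|$. This gives $(1-B^2)M\le3.012\,|1+Be^{iJ_{-1}}|$, and hence
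\[
0.061M^2\le1.2561+1.012\cos J_{-1}.
\]
Inserting $M\ge4$, $4.4$ and $4.63$ in turn, and using $M\ge J_{-1}$, we find $J_{-1}>4.4$, $4.63$ and $3\pi/2$. Then \eqref{star} gives $J_{-2}>\pi$, and $5\pi/2<J_{-1}+J_{-2}\le2M<4\pi$. Consequently
\[
\cos J_{-1}\le\cos M,\qquad \cos J_{-2}\le\cos M,\qquad \cos(J_{-1}+J_{-2})\le(\cos2M)^+ .
\]
Three applications of \eqref{star} give $(1-B^3)M\le3.012\,|1+Be^{iJ_{-1}}+B^2e^{i(J_{-1}+J_{-2})}|$. Squaring, we obtain
\[
f(M):=0.0835M^2-1.3216-1.2712\cos M-0.5121(\cos2M)^+\le0 .
\]
However, $f$ is convex on each of $[3\pi/2,7\pi/4]$ and $[7\pi/4,6.1]$. At $7\pi/4$ we have $f>0.3$, and the left derivative lies in $(0,0.02)$. At $5.97$ we have $f>0.03$ and $|f'|<0.006$. The two tangent lines show that $f>0$ on both intervals, a contradiction.
\end{proof}

Every orbit therefore eventually satisfies $|J_n|\le4$, and orbits on $W^u(S)$ do so at all times. Call a maximal string of consecutive positive, or consecutive negative, values of $x_n$ a \emph{run}.

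\begin{lemma}\label{lem:run}
Let $|J_j|\le4$ for $j\ge n-2$, and let $x_n\le0<x_{n+1}$. Let $2.18\le U\le3.15$, and if $U<3.15$ assume that $x_{n-1}\ge-U$. Then the run that starts at $x_{n+1}$ does not exceed
\[
\Phi(U)=\max\{2U-3.28,\ 1.032+0.506U\}.
\]
\end{lemma}

\begin{proof}
We start with two observations.
\begin{enumerate}
\item[(a)] If $0<x_j\le2.4$, then $x_{j+1}\le\max\{x_j,2.024\}$. Indeed, if $J_j>0$, then \eqref{star} gives $\sin x_j<0.672<\sin2.4$. So $x_j<0.74$ and $x_{j+1}\le x_j-3.012\sin x_j+2.024\le2.024$.
\item[(b)] If $0<x_j<\pi$ and $J_j\le0$, the rest of the run is nonincreasing.
\end{enumerate}
Write $u=-x_{n-1}$, $t=-x_n\in[0,4)$ and $y=x_{n+1}$. By \eqref{star},
\begin{equation}
y\le3.012\sin t-t+0.506\,(u-t)^+ .
\label{first}
\end{equation}
If $u\le t$, then $y\le1.61$ and (a) finishes the proof. If $t<u\le U$, then \eqref{first} and \eqref{maxf} give
\begin{equation}
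y\le1.032+0.506U,\qquad y+0.1284\,t\le1.169+0.506U .
\label{two}
\end{equation}

The remaining case is $u>U=3.15$, and by (a) we may assume $y>2.4$. We show that \eqref{two} still holds. Since $u-t=J_{n-1}\le4$, Eq.~\eqref{first} gives $t<2.15$, so $\pi<u<2\pi$. By \eqref{star}, $u-t\le2.024+3.012\sin u$. Thus $u<4.174$, and in this range $\sin u\le-0.8(u-\pi)$. It follows that $3.4(u-\pi)\le t-1.117$, whence $t>1.117$ and $0.506u\le1.4235+0.1489t$. Now \eqref{first} and \eqref{maxf} give $y+0.1284t\le2.76$ and $y\le2.617$, which implies \eqref{two}.

Given \eqref{two}, observations (a) and (b) finish the proof unless $2.4<y\le2.63$ and $y':=x_{n+2}>y$. On this interval $g$ is convex, so $g(y)\le1.0491+2.6165(y-2.4)$. By \eqref{star} and \eqref{two},
\[
y'\le1.506\,g(y)+0.506\,t\le-7.877+3.941\,(y+0.1284\,t)\le2U-3.28\le3.02 .
\]
Finally $0.506(y'-y)<0.32<3.012\sin y'$. So \eqref{star} gives $J_{n+2}\le0$, and (b) applies.
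\end{proof}

Consider any orbit. If it eventually stays between two adjacent centres, it converges by Lemma~\ref{lem:gap}, and the limit is $P$ if the orbit lies on $W^u(S)\setminus\{S\}$. (If such an orbit leaves its initial interval, Lemma~\ref{lem:run} applies from that moment and keeps it away from $S$, as we now see.) Otherwise it crosses a centre at a time when Lemma~\ref{lem:run} applies with $U=3.15$. Move that centre to $0$. The bound on each run is an admissible $U$ for the next one, so the successive runs are bounded in modulus by
\[
3.02,\quad 2.76,\quad 2.43,\quad 2.262,\quad 2.18,\quad 2.18,\ \dots
\]
If some run never ends, the orbit converges to $P$ by Lemma~\ref{lem:gap}. It remains to treat orbits that eventually satisfy $|x_n|\le2.18$.

The exact value of $r_*$ enters in the next lemma. In terms of $y_j=(-1)^jx_{2j}$ and $t_j=(-1)^jx_{2j+1}$, Eq.~\eqref{newt} reads
\begin{equation}
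t_j=b\,t_{j-1}+(1-b)\,\frac{g(y_j)}{r},\qquad
y_{j+1}=b\,y_j+(1-b)\,\frac{h(t_j)}{r}.
\label{ty}
\end{equation}

\begin{lemma}\label{lem:sharp}
If $\Omega$ is a compact invariant set with $X=\max_\Omega|x|\le2.18$, then $X<1.98$.
\end{lemma}

\begin{proof}
Suppose that $X\ge1.98$, and take a complete orbit in $\Omega$ with $y_0=X$. Since $y_{-1}\le X$, Eq.~\eqref{ty} gives $h(t_{-1})\ge rX>0.65$. We have $h<0.54$ on $[-2.18,0]$, so $t_{-1}>0$. Also $r\le h_0/1.98<0.346$, so $b>0.485$.

Put $\bar t=g(X)/r$. If $t_{-1}\le\bar t$, the pair $(t_{-1},X)$ in \eqref{rstar} gives $r\le r_*$, which is excluded. Hence the statement
\[
t_j>\bar t\quad\text{and}\quad y_{j+1}>1.6
\]
holds for $j=-1$. Assume it for some $j\le-1$. By \eqref{ty}, $y_j\ge(1.6-1.506h_0)/0.506>\pi/3$, so $g(y_j)\le g(X)$. Therefore
\begin{equation}
t_{j-1}-\bar t\ge(t_j-\bar t\,)/b>0 .
\label{grow}
\end{equation}
Moreover, since $g(X)/r-bX$ increases with $X$ on $[1.98,2.18]$,
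\[
(1+b)\,g(y_j)=t_j-bt_{j-1}>\frac{g(X)}{r}-bX\ge\frac{g(1.98)}{0.346}-1.98\times0.506>-0.583 .
\]
Thus $g(y_j)>-0.393>g(1.6)$, and $y_j>1.6$. By induction \eqref{grow} holds for all $j\le-1$. Then $t_j$ is unbounded, a contradiction.
\end{proof}

Applied to the $\omega$-limit set, this shows that eventually $|x_n|\le1.98$.

\begin{lemma}\label{lem:lyap}
An orbit that eventually satisfies $|x_n|\le1.98$ converges to $P$.
\end{lemma}

\begin{proof}
Equation~\eqref{newt} implies the identity
\[
x_{n+1}^2-b^2x_{n-1}^2=(1-b^2)\,g(x_n)^2+2b\,g(x_n)\,(x_{n+1}-x_{n-1}).
\]
We have $x^2-g(x)^2=4\Pi(x)$, where $\Pi(x)=\sin x\,(x-\sin x)$, and the terms $x_n(x_{n+1}-x_{n-1})$ telescope. Summing over $n$, we find that the partial sums of $\Psi(x_n,x_{n+1})$ are bounded, where
\[
\Psi(x,x')=\Pi(x)+\Pi(x')+\sigma\,(x'\sin x-x\sin x'),\qquad \sigma=\frac{2b}{1-b^2}\le1.361 .
\]
It is therefore enough to prove that $\Psi>0$ on $[-1.98,1.98]^2$ except at the origin.

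Let $t\le y$ be the moduli of $x$ and $x'$ in increasing order, with $y>0$, and put $\lambda=t/y$ and $e_x=1-\sin x/x$. Since $e_x$ increases and $e_x/x^2$ decreases on $(0,\pi)$, we have $\lambda^2e_y\le e_t\le e_y\le0.537$. Also
\[
\Psi/y^2\ge e_y(1-e_y)+\lambda^2e_t(1-e_t)-1.361\,\lambda\,(e_y-e_t).
\]
The right side is nondecreasing in $e_t$. Replacing $e_t$ by $\lambda^2e_y$ gives
\[
\frac{\Psi}{y^2e_y}\ge R(\lambda):=0.463+\lambda^4-0.537\lambda^6-1.361(\lambda-\lambda^3).
\]
For $\lambda\le0.4$ we have $1.361(\lambda-\lambda^3)<0.458$, so $R>0$. On $[0,1]$ the function $R$ is convex, with $R(1/2)>0.0067$ and $0<R'(1/2)<0.06$. Its tangent at $1/2$ shows that $R>0$ for $\lambda\ge0.4$ as well.
\end{proof}

This proves (G) for $\psi>\psi_*$.

\subsection{Competing attractors below the threshold}

We keep $\rho=0$ and $K=K_c$. If $r<1/\pi$, the point with $J=2\pi$, $\sin x=-\pi r$ and $\cos x>0$ is fixed on the cylinder. Its Jacobian matrix has determinant $b$ and trace $1+b-k\cos x$, of modulus less than $1+b$. So it is attracting.

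For the remaining range, introduce
\[
H(t)=g\bigl(h(t)/r\bigr)-rt .
\]
If $1/\pi\le r\le r_*$, there is a pair with $h(t)\ge ry$ and $g(y)\ge rt>0$. Then $y>1.89$, and both inequalities survive the replacement of $t$ by $t_-=\min\{t,\pi/3\}$. Since $h_0/r<2.16$, it follows that
\begin{equation}
H(t_-)\ge0\quad\text{for some }t_-\le\pi/3\text{ with }h(t_-)/r>1.89 .
\label{sub}
\end{equation}

Before using \eqref{sub}, we deduce the upper bound on $r_*$. Take $r=0.329$. Then \eqref{sub} would require $t_-\in[0.75,\pi/3]$. On this interval $0\le h'\le0.47$ and $h''\le-1.36$, while $g'\ge1.57$ and $g''\le2$ at the point $h(t)/r$. Hence $H''=g''h'^2/r^2+g'h''/r<0$. At $t=1.015$ we have $H<-0.002$ and $0<H'<0.003$, so $H<0$ on the whole interval. Therefore $0.3286<r_*<0.329$, which gives the stated bounds on $\psi_*$.

Now let $1/\pi\le r\le r_*$. There are two cases.

\medskip
\noindent\textbf{Case $H(\pi/3)<0$:}
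Here $t_-<\pi/3$. Consider the rectangle
\[
t_-\le t_{j-1}\le\pi/3,\qquad h(t_-)/r\le y_j\le h_0/r .
\]
The functions $h$ and $g$ increase on its two sides, and each equation in \eqref{ty} is a convex combination. The signs of $H(t_-)$ and $H(\pi/3)$ then show that the rectangle is mapped into itself. It has nonempty interior, and its orbits stay away from $P$ and $S$.

\medskip
\noindent\textbf{Case $H(\pi/3)\ge0$:}
We have $H(1.25)<0.25-1.25/\pi<0$, so $H$ has a zero $t\in[\pi/3,1.25)$. With $y=h(t)/r\in(1.96,2.16)$, this is a fixed point of \eqref{ty}. Its Jacobian matrix has determinant $b^2$ and trace $2b+(1+b)^2g'(y)h'(t)$. It is therefore attracting whenever $-1<g'(y)h'(t)<r^2$. This holds because $0<g'(y)<2.12$ and $-0.37<h'(t)\le0$. We obtain an attracting period-four orbit.

\medskip
Theorem~\ref{thm2} is proved. \qed

\subsection{From global convergence to the scaling law: proof of Theorem~\ref{thm3}}

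We use the standard stable, unstable and strong stable manifold theorems \cite{shub}. The letter $C$ denotes positive constants.

\medskip
\noindent\textbf{Dynamics near $P$:}
Let $\eta=1-K/K_c$. In the coordinates $\zeta=(c,s)$, with $c=(1+b)x+J$ and $s=2x+J$, Eq.~\eqref{scaled} becomes
\[
c'=-c+(1+b)\varepsilon+k(x'-\sin x'),\qquad
s'=-bs+2b\varepsilon+k(x'-\sin x'),
\]
where
\[
\varepsilon=J-w(J)=\eta J+\frac{\rho^2J^3}{2(1-\xi)^3}+O(|\eta J^3|+|J|^5),\qquad
x=\frac{s-c}{1-b},\qquad J=\frac{2c-(1+b)s}{1-b}.
\]
The terms added to $(-c,-bs)$ are $O\bigl((|\eta|+|\zeta|^2)|\zeta|\bigr)$. For $|s|\le|c|$, and with $E=|\eta|+c^2$, the first equation is
\begin{equation}
c'=-c\left[1-\frac{2\eta}{r}-\Gamma c^2+O\bigl(E(E+|s/c|)\bigr)\right],\qquad
\Gamma=\frac{1+b}{(1-b)^3}\left[\frac13+\frac{4\rho^2}{(1-\xi)^3}\right]>0 .
\label{cnf}
\end{equation}

Choose $\chi$, then $\varrho$, then $\eta_0$ sufficiently small. Put $\|\zeta\|=\max\{|c|,|s|/\chi\}$, $\mathcal K=\{|s|\le\chi|c|\}$ and $b_1=(1+b)/2$. For $|\eta|\le\eta_0$ and $0<\|\zeta\|\le2\varrho$ we then have the following.
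\begin{enumerate}
\item[(a)] If $\zeta\in\mathcal K$, then $|c'|\le|c|\,[1+C(-\eta)^+-\Gamma c^2/2]$ and $|s'/c'|\le b_1|s/c|+CE<\chi$.
\item[(b)] If $\zeta\notin\mathcal K$, then $\|\zeta'\|\le2\|\zeta\|$. If also $\zeta'\notin\mathcal K$, then $\|\zeta'\|\le b_1\|\zeta\|$.
\end{enumerate}
So an orbit that starts in $\mathcal U=\{\|\zeta\|<\varrho\}$ stays in $\|\zeta\|\le2\varrho$. It decays geometrically until it enters the cone $\mathcal K$, and it never leaves the cone. If $\eta\ge0$, it converges to $P$. These statements are uniform for nearby values of $(\rho,\psi,\xi)$.

In the cone, $u=c^{-2}$ satisfies
\begin{equation}
u_{j+1}=\left(1+\frac{4\eta}{r}\right)u_j+2\Gamma+O\bigl((1+|\eta|u_j)(E_j+|s_j/c_j|)\bigr),
\label{urec}
\end{equation}
and our choice of constants makes the error at most $C|\eta|u_j+\Gamma$. Note that $4\eta n/r=Y$, so $\eta=O(1/n)$. If the orbit is in the cone from time $j_0$ on, then
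\begin{equation}
C^{-1}(u_{j_0}+j-j_0)\le u_j\le C(u_{j_0}+j-j_0),\qquad j_0\le j\le n .
\label{ubd}
\end{equation}
Together with the geometric decay before the first entry into the cone, this gives
\begin{equation}
d(j)^2\le C/j\qquad(1\le j\le n),\quad\text{uniformly for initial conditions in }\mathcal U .
\label{unif}
\end{equation}

\medskip
\noindent\textbf{Individual orbits:}
Fix an initial condition outside the two exceptional curves. By (G), its orbit at $K_c$ enters $\mathcal U$. It does not decay geometrically, so at some time $j_0$ it lies in $\mathcal U$ and in the interior of $\mathcal K$. By continuity the same holds at time $j_0$ for all $K$ near $K_c$, with $u_{j_0}$ bounded.

By \eqref{ubd} and (a), $E_j+|s_j/c_j|=O(1/(j-j_0+1))$ and $\eta u_j=O(1)$ for $j_0\le j\le n$. Summing \eqref{urec} gives
\[
u_n=2\Gamma\sum_{j=0}^{n-1}\left(1+\frac Yn\right)^j+O(\ln n)=\frac{2\Gamma n}{\mathcal F(Y)}+O(\ln n).
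\]
Since $I=KJ/k$ and $s_n/c_n=O(1/n)$,
\[
d(n)^2=\frac{1+4(1-\xi)^{-2}}{(1-b)^2\,u_n}\,[1+O(1/n)] .
\]
Inserting the value of $\Gamma$ yields \eqref{law}, with the amplitude \eqref{amp}. This proves (i).

\medskip
\noindent\textbf{Transients:}
Fix a compact absorbing annulus $\mathcal A$ that contains the support of the ensemble. Fix also a small box $\mathcal N$ around $S$, adapted to its stable and unstable directions. For all nearby parameters, orbits that never leave $\mathcal N$ converge to $S$. By hyperbolicity, the points that stay in $\mathcal N$ for $m$ steps have area at most $Ce^{-m/C}$.

At the given parameters, orbits on $W^u(S)\setminus\{S\}$ first leave $\mathcal N$ through a set whose closure is a compact subset of $W^u(S)\setminus\{S\}$. By (G) and compactness, a neighbourhood $\mathcal V$ of this set reaches $\mathcal U$ within a bounded time. Choose an open neighbourhood $\mathcal N'\subset\mathcal N$ of $S$ so small that orbits starting in it can first leave $\mathcal N$ only through $\mathcal V$. Again by (G) and compactness, every point of $\mathcal A$ reaches $\mathcal U\cup\mathcal N'$ within a bounded time. Let $N$ bound both times. By continuity, these properties persist for nearby parameters.

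Thus an orbit from $\mathcal A$ either converges to $S$, or reaches $\mathcal U$ after at most $2N$ steps plus a single stay in $\mathcal N$. Orbits on $W^u(S)\setminus\{S\}$ leave $\mathcal N$ through $\mathcal V$ and reach $\mathcal U$. For $\eta\ge0$ this proves (iii).

Let $n_{\mathcal U}$ be the time of first entry into $\mathcal U$. During the first $N$ steps the density of the ensemble grows by a factor of at most $b^{-N}$. Hence
\[
\mathrm{Prob}\,(n_{\mathcal U}>2N+m)\le Ce^{-m/C},
\]
uniformly for $K$ near $K_c$. Since $d(n)$ is bounded, the orbits with $n_{\mathcal U}>n/2$ contribute $o(1)$ to $n^{p/2}\langle d(n)^p\rangle$. On the other orbits $n\,d(n)^2$ is uniformly bounded by \eqref{unif}. The two exceptional curves have zero area, so (ii) follows from (i) by dominated convergence. \qed

\medskip
Table~\ref{tab} compares these results with those of \cite{borin} at the parameters used there.

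\begin{table}[ht]
\centering
\caption{Convergence at $\psi=0.8$, $\xi=0.4$ and $\rho=0.15$. The numerical values are quoted from \cite{borin}.}
\label{tab}
\begin{tabular}{lcc}
\hline
\textbf{Quantity} & \textbf{Ref.~\cite{borin}} & \textbf{Proved here}\\
\hline
Initial conditions & near $P$ & almost all of the cylinder\\
Other attractors for $K\le K_c$ & not excluded & none\\
$K_c$ & $3.999999997$ & $4$\\
Decay at $K_c$ & $\beta=-0.504\pm0.001$ & $n\,d(n)^2\to436/81$\\
Relaxation time & $\delta=-0.985\pm0.003$ & $\tau=4/(3\mu)$ in the scaling limit\\
\hline
\end{tabular}
\end{table}

\section{Discussions and conclusions}
\label{sec5}

We have shown that the critical slowing down of the dissipative relativistic kicked rotator can govern its entire phase space, and we have found exactly when it does so in two regimes. When it does, almost every orbit forgets its initial condition and follows the single curve \eqref{law}. The relativistic parameter then affects the asymptotic law only through the amplitude $\mathcal C$.

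The local normal form cannot decide this question. The coefficient $\Gamma$ in \eqref{cnf} is positive for all the parameters considered, so nothing happens near $P$ when the global law is lost. In Theorem~\ref{thm1} the obstruction is a fixed point at a momentum where the velocity $v$ vanishes. In Theorem~\ref{thm2} it is a period-four orbit of finite amplitude. For $\rho=0$ and $\psi\le\psi_*$, orbits close to $P$ still relax with $\beta=-1/2$, but the mean distance of an ensemble that covers the competing basin does not tend to zero. The dissipation $\psi_*$ thus separates a regime in which the scaling law is global from one in which it is only local.

Two questions remain open. For $\psi<4/5$, our results establish global convergence only when $\psi>\psi_*$ and $\rho$ is small, and we do not know the full boundary of (G) in the space of $(\psi,\xi,\rho)$. In the same range of dissipation we have proved (G) only at $K_c$ and just below it, rather than for all $K\le K_c$.

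\begin{thebibliography}{99}

\bibitem{kuznetsov} Y.~A. Kuznetsov, Elements of Applied Bifurcation Theory, 2nd ed., Springer, 1998.

\bibitem{teixeira} R.~M.~N. Teixeira, D.~S. Rando, F.~C. Geraldo, R.~N. Costa Filho, J.~A. de Oliveira, E.~D. Leonel, Convergence towards asymptotic state in 1-D mappings: a scaling investigation, Phys. Lett. A 379 (2015) 1246--1250.

\bibitem{oliveira} D.~F.~M. Oliveira, E.~D. Leonel, Statistical and dynamical properties of a dissipative kicked rotator, Physica A 413 (2014) 498--514.

\bibitem{rando} D.~S. Rando, E.~D. Leonel, D.~F.~M. Oliveira, Scaling laws and convergence dynamics in a dissipative kicked rotator, arXiv:2411.02659 (2024).

\bibitem{borin} D. Borin, D.~S. Rando, E.~D. Leonel, D.~F.~M. Oliveira, Convergence dynamics and scaling laws in the dissipative relativistic kicked rotator, arXiv:2512.04471 (2025).

\bibitem{leonel} E.~D. Leonel, J.~P.~C. Ferreira, D.~F.~M. Oliveira, A phenomenological description of critical slowing down at period-doubling bifurcations, arXiv:2602.04091 (2026).

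\bibitem{corral} \'A. Corral, J. Sardany\'es, L. Alsed\`a, Finite-time scaling in local bifurcations, Sci. Rep. 8 (2018) 11783.

\bibitem{martin} D.~A. Martin, Q.-Y. Tang, D.~R. Chialvo, Finite-time scaling on low-dimensional map bifurcations, arXiv:2505.24673 (2025).

\bibitem{feudel} U. Feudel, C. Grebogi, B.~R. Hunt, J.~A. Yorke, Map with more than 100 coexisting low-period periodic attractors, Phys. Rev. E 54 (1996) 71--81.

\bibitem{bartha} F.~A. Bartha, \'A. Garab, T. Krisztin, Local stability implies global stability for the 2-dimensional Ricker map, arXiv:1209.2406 (2012).

\bibitem{dudas} J. Dud\'as, Global stability for the 2-dimensional logistic map, arXiv:1808.00409 (2018).

\bibitem{heath} W.~P. Heath, J. Carrasco, M. de la Sen, Second-order counterexamples to the discrete-time Kalman conjecture, Automatica 60 (2015) 140--144.

\bibitem{seiler} P. Seiler, J. Carrasco, Construction of periodic counterexamples to the discrete-time Kalman conjecture, arXiv:2009.02468 (2020).

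\bibitem{lessard} L. Lessard, B. Recht, A. Packard, Analysis and design of optimization algorithms via integral quadratic constraints, SIAM J. Optim. 26 (2016) 57--95.

\bibitem{takac} D. Pasechnyuk-Vilensky, M. Tak\'a\v{c}, Two answers on heavy-ball dynamics, arXiv:2610.09912 (2026).

\bibitem{boyd} S. Boyd, L. El Ghaoui, E. Feron, V. Balakrishnan, Linear Matrix Inequalities in System and Control Theory, SIAM, 1994.

\bibitem{zames} G. Zames, P.~L. Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, SIAM J. Control 6 (1968) 89--108.

\bibitem{shub} M. Shub, Global Stability of Dynamical Systems, Springer, 1987.

\end{thebibliography}

\end{document}
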